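\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}

\title{Sparse tensors and toric degenerations have subquadratic rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tensor rank, Degeneration, Sparse tensors, Trilinear aggregation}
\subjclass[2020]{(primary) 15A69; (secondary) 14N07, 68Q17, 05D40}

\begin{document}

\begin{abstract}
An $n\times n\times n$ tensor has rank at most $n^2$, and at most the number of its nonzero entries. We improve on both bounds by a power of $n$. For every $\gamma>0$ there is $c>0$ such that, over any field, every tensor with at most $n^{3-\gamma}$ nonzero entries has rank $O(n^{2-c})$, whatever the positions and values of these entries. Tensors with at most $n^2$ nonzero entries, which include all tight and all free tensors, have rank $O(n^{1.98})$. We apply this to the problem of turning degenerations into restrictions. The limit of a tensor of rank $r$ along any one-parameter subgroup has rank $O(r^{1.99})$. This breaks the quadratic bound for these degenerations and, unlike interpolation, does not depend on their approximation degree or error degree. The proofs combine Pan's trilinear aggregation with three-partite analogues of dense Ruzsa--Szemer\'edi graphs.
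\end{abstract}

\maketitle

\section{Introduction}

The rank of a tensor is the size of the smallest unit tensor that restricts to it, and its border rank is the size of the smallest unit tensor that degenerates to it. How much a degeneration can save over a restriction is a basic question in algebraic complexity and in entanglement theory. The standard way to remove a limit is interpolation, whose cost grows with the degree of the curve along which the limit is taken.

In this work we give a different way. It rests on a new upper bound for tensor rank: a tensor in which only a polynomially small fraction of the entries are nonzero has rank polynomially smaller than the generic rank. From this we obtain a subquadratic bound on the rank of toric degenerations, with no condition on their degrees. We do not obtain such a bound for arbitrary degenerations.

The rest of the introduction recalls earlier work, describes the results and lists the questions that remain.

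\subsection{Background}

Let $T\in U_1\otimes U_2\otimes U_3$ and $S\in V_1\otimes V_2\otimes V_3$. We write $T\geq S$, and call $S$ a \emph{restriction} of $T$, if $S=(A_1\otimes A_2\otimes A_3)T$ for linear maps $A_a\colon U_a\to V_a$. We write $T\trianglerighteq S$, and call $S$ a \emph{degeneration} of $T$, if there are maps $A_a(\eps)$, polynomial in $\eps$, with
\begin{equation}\label{eq:deg}
(A_1(\eps)\otimes A_2(\eps)\otimes A_3(\eps))T=\eps^d\,(S+\eps S_1+\dots+\eps^eS_e).
\end{equation}
Here $d$ is the approximation degree and $e$ the error degree. With $\langle r\rangle=\sum_{i=1}^r e_i\otimes e_i\otimes e_i$, the rank $R(S)$ is the least $r$ such that $\langle r\rangle\geq S$.

Suppose $\langle r\rangle\trianglerighteq S$ over $\bbC$. Two general bounds on $R(S)$ are available. Since $S$ fits into a space of format $r\times r\times r$, we have $R(S)\leq r^2$. Interpolation, which goes back to Bini \cite{Bini}, gives
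\[
R(S)\leq \min\{2d+1,e+1\}\cdot r .
\]
The general bound on the degrees, due to Lehmkuhl and Lickteig \cite{LL}, is exponential, so interpolation does not improve on $r^2$ in general. Christandl, Gesmundo, Lysikov and Steffan \cite{CGLS} showed that an aiding matrix of rank $\min\{d+1,e+1\}$ is enough for the interpolation when one of the three maps is constant, and asked for a better understanding of these degrees. Ganesh, Koiran and Oliveira \cite{GKO} recently proved polynomial degree bounds under commutativity conditions on the slices. See \cite{DL} for a survey of such \emph{de-bordering} results.

A degeneration is \emph{toric} if, in suitable bases, the maps $A_a(\eps)$ are diagonal with powers of $\eps$ as entries. These are the limits along one-parameter subgroups. In fixed bases they are the monomial degenerations of the laser method \cite{Str87}, and their analogues for polynomials are the Newton degenerations of \cite{GMQ}. When many different powers of $\eps$ occur, interpolation is expensive, but few entries survive in the limit. This leads to the rank of sparse tensors.

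The obvious bound for an $n\times n\times n$ tensor with $N$ nonzero entries is $\min\{N,n^2\}$. To our knowledge, no bound $o(n^2)$ was known even for $N=n^2$. This case contains Strassen's tight tensors \cite{Str91} and the larger class of free tensors, see \cite{CGLVW}. It also contains the generalized convolutions, for which a constant factor was saved in \cite{EKMSW}. Polynomial savings were known for \emph{asymptotic} rank, that is, for high Kronecker powers \cite{Str88,BCLP}. They hold for every tensor, including the generic one, and so say nothing about a single copy.

\subsection{Sparse tensors}

Our main result is Theorem~\ref{thm:sparse}. For $0<\gamma\leq1$ there is $c(\gamma)>0$ such that every $T\in\bbF^n\otimes\bbF^n\otimes\bbF^n$ with at most $n^{3-\gamma}$ nonzero entries satisfies
\[
R(T)=O_\gamma\big(n^{2-c(\gamma)}\big).
\]
Moreover, if $T$ has at most $N$ nonzero entries and $N\geq n^2$, then $R(T)=O(N^{89/90})$. The field $\bbF$ is arbitrary. In particular, free tensors and generalized convolutions have rank $O(n^{1.98})$. Another consequence is that a tensor of rank $n^{2-o(1)}$ must have a slice that is a rigid matrix. These and further consequences are in Section~\ref{subsec:consequences}.

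The proof computes many entries with one product of three sums, and then cancels the unwanted cross terms. This is Pan's \emph{trilinear aggregation} \cite{Pan}. We arrange that the cross terms of all the products together lie on a polynomially small fraction of the axis-parallel lines. Each such line is then corrected by one tensor of rank one.

The combinatorial designs that achieve this, which we call \emph{aggregation schemes}, are built in Section~\ref{sec:schemes}. One construction applies Pan's cyclic rotation of indices along the words of an error-correcting code. The other adapts to triples the geometric construction of Alon, Moitra and Sudakov \cite{AMS}, who decomposed nearly complete graphs into induced matchings of nearly linear size.

\subsection{Degenerations}

In Section~\ref{sec:deg} we prove that a toric degeneration $S$ of a tensor of rank $r$ satisfies
\[
R(S)=O\big(r^{2-1/91}\big),
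\]
in any format and for any weights (Theorem~\ref{thm:toric}). A subquadratic bound persists after any fixed number of toric degenerations, with arbitrary restrictions between them. For a general degeneration \eqref{eq:deg}, we give a subquadratic bound under a condition in which the error degree is replaced by its logarithm times the average number of monomials per entry (Proposition~\ref{prop:curves}).

\subsection{Conclusion and outlook}

Sparsity alone forces a polynomial saving in tensor rank, and this removes limits that interpolation cannot remove cheaply. The exponents here are small, and we have not optimized them. The following problems remain.
\begin{enumerate}
\item Does every tensor of border rank $r$ have rank $O(r^{2-c})$, for an absolute $c>0$? By Theorem~\ref{thm:sparse} it is enough to find, in format $r\times r\times r$, a tensor of rank $r^{2-\gamma}$ that agrees with the given one outside $r^{3-\gamma}$ entries.
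\item Our proof gives $c(\gamma)=2^{-O(1/\gamma)}$, while a generic tensor of side $n^{1-\gamma/3}$ shows that $c(\gamma)\leq2\gamma/3$. Can $c(\gamma)$ be taken linear in $\gamma$?
\item Does every tensor with $o(n^3)$ nonzero entries have rank $o(n^2)$?
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

We fix notation and recall a few standard estimates. Vector spaces are finite-dimensional over a field $\bbF$, which is arbitrary except in Section~\ref{subsec:curves}. We write $[n]=\{1,\dots,n\}$. Implied constants depend only on the parameters shown as subscripts.

Rank is subadditive and does not increase under restriction. Expanding in bases of two of the factors gives
\begin{equation}\label{eq:trivial}
R(T)\leq\dim U_a\cdot\dim U_{a'}\qquad\text{for }T\in U_1\otimes U_2\otimes U_3\text{ and }a\neq a'.
\end{equation}

Given decompositions $U_a=\bigoplus_{x\in X}U_{a,x}$ for $a=1,2,3$, in which summands may be zero, write
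\[
T=\sum_{g\in X^3}T_g,\qquad T_g\in U_{1,g_1}\otimes U_{2,g_2}\otimes U_{3,g_3}.
\]
The $T_g$ are the \emph{blocks} of $T$. We call $T$ a \emph{block tensor of type $(n,b)$} if $X=[n]$ and every $U_{a,x}$ has dimension at most $b$. A tensor in $\bbF^n\otimes\bbF^n\otimes\bbF^n$ is a block tensor of type $(n,1)$ whose blocks are its entries. A \emph{line} in $[n]^3$ is obtained by fixing two coordinates, and a \emph{plane} by fixing one.

Fix bases of $U_1,U_2,U_3$, and give the $i$-th basis vector of $U_a$ a weight $w_a(i)\in\bbZ$. The weight of the position $(i,j,k)$ is $w_1(i)+w_2(j)+w_3(k)$. The \emph{weight-zero part} of $T$ is obtained by setting to zero all entries at positions of nonzero weight.

\begin{definition}
A tensor $S$ is a \emph{toric degeneration} of $T$ if, for some bases and weights, $T$ vanishes at all positions of negative weight and $S$ is the weight-zero part of $T$.
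\end{definition}

In this case the maps $\operatorname{diag}(\eps^{w_a(i)})$ send $T$ to a tensor $T(\eps)$ that is polynomial in $\eps$, with $T(0)=S$. If all minors of some size of a flattening of $T$ vanish, then the same holds for $T(\eps)$, and hence for $S$. So flattening ranks do not increase. For example, Strassen's tensor $\sum_{i=1}^q e_i\otimes(e_i\otimes e_0+e_0\otimes e_i)$ is a toric degeneration of the tensor
\[
\sum_{i=1}^q e_i\otimes(e_0+e_i)\otimes(e_0+e_i)-\Big(\sum_{i=1}^q e_i\Big)\otimes e_0\otimes e_0,
\]
which has rank at most $q+1$.

Let $H$ be the binary entropy function. For $0<\alpha\leq1/2$ we have $\sum_{j\leq\alpha m}\binom mj\leq2^{H(\alpha)m}$. Choosing words greedily therefore gives a subset of $\{0,1\}^m$ of size at least $2^{(1-H(\alpha))m}$ with pairwise Hamming distances at least $\alpha m$. We will use $H(1/10)<0.47$ and $H(1/5)<0.722$.

Finally, Hoeffding's inequality \cite{Hoe} says that a sum of $m$ independent random variables with values in $[-L,L]$ differs from its mean by $\tau$ or more with probability at most $2\exp(-\tau^2/(2mL^2))$.

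\section{Aggregation schemes}\label{sec:schemes}

In Section~\ref{subsec:def} we define aggregation schemes and show how they bound rank. Section~\ref{subsec:rotation} gives the scheme behind our explicit exponents. Section~\ref{subsec:translation} gives a scheme with a nearly quadratic number of aggregates, which is needed when $\gamma$ is small.

\subsection{Definition and motivation}\label{subsec:def}

The product $(\sum_s u_s)\otimes(\sum_s v_s)\otimes(\sum_s w_s)$ contains all the terms $u_s\otimes v_s\otimes w_s$, together with cross terms. The following definition controls where the cross terms fall.

\begin{definition}\label{def:scheme}
Let $X$ be a set of size $p$ and let $E\subseteq X\times X$ be a symmetric relation. A triple $(x,y,z)\in X^3$ is \emph{cheap} if at least one of $(x,y)$, $(x,z)$, $(y,z)$ lies in $E$, and \emph{expensive} otherwise.

A set $G\subseteq X^3$ is an \emph{aggregate} if the mixed triple $(g_1,g'_2,g''_3)$ is cheap whenever $g,g',g''\in G$ are not all equal.

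A \emph{$(p,M,\mu)$-scheme} consists of such a relation with $|E|\leq\mu p^2$, and at most $M$ aggregates whose union contains every expensive triple.
\end{definition}

\begin{lemma}\label{lem:aggregation}
Fix a $(p,M,\mu)$-scheme on $X$ and decompositions $U_a=\bigoplus_{x\in X}U_{a,x}$. If every block of $T\in U_1\otimes U_2\otimes U_3$ has rank at most $\rho$, then
\[
R(T)\leq M\rho+\sum_{1\leq a<a'\leq3}\ \sum_{(x,y)\in E}\dim U_{a,x}\cdot\dim U_{a',y}.
\]
\end{lemma}

\begin{proof}
A subset of an aggregate is an aggregate, so we may assume that the aggregates partition the expensive triples. For each expensive $g$, write
\[
T_g=\sum_{l=1}^{\rho}u_{g,l}\otimes v_{g,l}\otimes w_{g,l}
\]
with $u_{g,l}\in U_{1,g_1}$, $v_{g,l}\in U_{2,g_2}$ and $w_{g,l}\in U_{3,g_3}$. Summing over the aggregates $G$, put
\[
T'=\sum_G\sum_{l=1}^{\rho}\Big(\sum_{g\in G}u_{g,l}\Big)\otimes\Big(\sum_{g'\in G}v_{g',l}\Big)\otimes\Big(\sum_{g''\in G}w_{g'',l}\Big).
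\]
Then $R(T')\leq M\rho$. The terms with $g=g'=g''$ add up to the sum of the expensive blocks of $T$. Every other term lies in the block $(g_1,g'_2,g''_3)$, which is cheap. Hence $T-T'$ is supported on cheap blocks.

It follows that $T-T'$ is a sum of one tensor from each of the spaces
\[
U_{1,x}\otimes U_{2,y}\otimes U_3,\qquad U_{1,x}\otimes U_2\otimes U_{3,y},\qquad U_1\otimes U_{2,x}\otimes U_{3,y},
\]
where $(x,y)$ runs over $E$. Apply \eqref{eq:trivial} to each of them.
\end{proof}

\subsection{A scheme from rotations}\label{subsec:rotation}

Pan aggregates the triples $(i,j,k)$ and $(j,k,i)$, because every mixture of the two has a repeated index. We do this in many coordinates at once, and use a code to guarantee many repetitions.

\begin{proposition}\label{prop:rotation}
Let $m$ be a positive multiple of $10$ and let $p=256^m$. There is a $(p,M,\mu)$-scheme with $M=O(p^{3-0.034})$ and $\mu=p^{-0.04}$.
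\end{proposition}

\begin{proof}
Let $X=[256]^m$, and let $E$ consist of the pairs of words that agree in at least $m/10$ positions. By the union bound,
\[
\frac{|E|}{p^2}\leq\binom m{m/10}256^{-m/10}\leq2^{-0.33m}\leq p^{-0.04}.
\]
Fix a code $K\subseteq\{0,1\}^m$ of size $h\geq2^{0.278m}$ with pairwise distances at least $m/5$. Regard a triple in $X^3$ as an array with three rows and $m$ columns. For $t\in\{0,1\}^m$, let $\sigma_t$ be the permutation of $X^3$ that replaces the $l$-th column $(\alpha,\beta,\zeta)$ by $(\beta,\zeta,\alpha)$ if $t_l=1$, and keeps it if $t_l=0$. For $\omega\in X^3$ put
\[
G_\omega=\{\sigma_t\omega:t\in K\}.
\]

We claim that $G_\omega$ is an aggregate. Let $t,t',t''\in K$ be not all equal. Let $x$ be the first row of $\sigma_t\omega$, let $y$ be the second row of $\sigma_{t'}\omega$, and let $z$ be the third row of $\sigma_{t''}\omega$. Then
\begin{align*}
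(t_l,t'_l)=(1,0)&\ \Longrightarrow\ x_l=y_l,\\
(t'_l,t''_l)=(1,0)&\ \Longrightarrow\ y_l=z_l,\\
(t''_l,t_l)=(1,0)&\ \Longrightarrow\ z_l=x_l.
\end{align*}
One of these three cases occurs at each position $l$ where $t_l,t'_l,t''_l$ are not all equal. The number of such positions is half the sum of the three pairwise distances. If the codewords are distinct, there are at least $3m/10$ such positions. If two codewords coincide, there are at least $m/5$, and one of the three cases never occurs. In both situations some case occurs at least $m/10$ times, so $(x,y,z)$ is cheap.

It remains to cover the expensive triples. Let $g$ be expensive. Suppose $\sigma_t^{-1}g=\sigma_{t'}^{-1}g$ for distinct $t,t'\in K$. Then each column of $g$ at which $t$ and $t'$ differ is constant, so $g$ is cheap, a contradiction. Hence $g\in G_\omega$ for exactly $h$ triples $\omega$.

Choose $M=\lfloor3p^3h^{-1}\ln p\rfloor+1$ triples $\omega$ independently and uniformly. The expected number of expensive triples that lie in none of the chosen $G_\omega$ is at most $p^3\exp(-Mh/p^3)<1$, so some choice covers them all. Since $h\geq p^{0.0347}$, we have $M=O(p^{3-0.034})$.
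\end{proof}

\subsection{A scheme from translations}\label{subsec:translation}

We now take $X$ to be a box of lattice points, as in \cite{AMS}. A random triangle in a box of high dimension has nearly orthogonal vertices. A mixture of two well separated translates of such a triangle does not.

\begin{proposition}\label{prop:translation}
Let $0<\delta\leq1$, and put
\[
q=\lceil32^{1/\delta}\rceil,\qquad\eta(\delta)=\frac1{72q^4\ln(2q+1)}.
\]
For every $m\geq1$ and $p=(2q+1)^m$, there is a $(p,\,p^{2+\delta},\,6p^{-\eta(\delta)})$-scheme.
\end{proposition}

\begin{proof}
Let $X=\{-q,\dots,q\}^m$, with the Euclidean inner product and norm. Let $\nu$ be the average of $\|x\|^2$ over $X$, and let $\tau=m/6$. Define $E$ as the set of pairs $(x,y)$ for which
\[
|x\cdot y|\geq\tau\quad\text{or}\quad\big|\|x\|^2-\nu\big|\geq\tau\quad\text{or}\quad\big|\|y\|^2-\nu\big|\geq\tau .
\]
For independent uniform $x,y\in X$, each of $x\cdot y$, $\|x\|^2$ and $\|y\|^2$ is a sum of $m$ independent variables in $[-q^2,q^2]$. Their means are $0$, $\nu$ and $\nu$. Hoeffding's inequality gives
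\[
|E|/p^2\leq6\exp\big(-m/(72q^4)\big)=6p^{-\eta(\delta)}.
\]

A vector $v\in\bbZ^m$ with $\|v\|^2<m$ satisfies $\sum_l|v_l|\leq m$. There are at most $2^m\binom{2m}m\leq8^m$ such vectors, including zero. So we can colour $X$ greedily with at most $8^m$ colours in such a way that distinct points of the same colour have squared distance at least $m$.

For $u,v\in\{-2q,\dots,2q\}^m$ and a colour $\kappa$, let $G_{u,v,\kappa}$ be the set of expensive triples of the form $(x,x+u,x+v)$ with $x$ of colour $\kappa$. These sets cover the expensive triples, and their number is at most
\[
(4q+1)^{2m}\,8^m\leq32^mp^2\leq p^{2+\delta}.
\]

We check that each of them is an aggregate. Let $(x,y,z)$ and $(x',y',z')$ be distinct members of $G_{u,v,\kappa}$. Then $y'-y=x'-x$ and $\|x'-x\|^2\geq m$. Both triples are expensive, so $x\cdot y<\tau$ and $\|x'\|^2-\|x\|^2<2\tau$. Therefore
\[
x\cdot y'=x\cdot y+\tfrac12\big(\|x'\|^2-\|x\|^2-\|x'-x\|^2\big)<2\tau-\frac m2=-\tau .
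\]
Thus $(x,y')\in E$, and the same calculation gives $(x,z')\in E$. If $g,g',g''\in G_{u,v,\kappa}$ are not all equal, then $g\neq g'$ or $g\neq g''$. In either case $(g_1,g'_2,g''_3)$ is cheap.
\end{proof}

Note that $\eta(\delta)=2^{-O(1/\delta)}$ and $\eta(\delta)<\delta$. The proposition already shows that the $p^3$ blocks of a tensor can be computed together at nearly the price of $p^2$ of them, up to a subquadratic correction.

\begin{corollary}\label{cor:local}
Let $0<\delta\leq1$. If $T$ is a block tensor of type $(p,b)$ whose blocks have rank at most $\rho$, then
\[
R(T)=O_\delta\big(p^{2+\delta}\rho+p^{2-\eta(\delta)}b^2\big).
\]
\end{corollary}

\begin{proof}
Add zero summands until $p$ is a positive power of $2q+1$. Then apply Lemma~\ref{lem:aggregation} with the scheme of Proposition~\ref{prop:translation}.
\end{proof}

\section{The rank of sparse tensors}\label{sec:sparse}

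In Section~\ref{subsec:isolate} we show how to apply a scheme to an arbitrary sparse support. The main theorem follows in Section~\ref{subsec:main}, and Section~\ref{subsec:consequences} collects its consequences.

\subsection{Isolating the entries}\label{subsec:isolate}

We first remove the crowded lines and planes of the support. A random labelling of the indices by elements of $X$ then gives most of the remaining entries a block of their own.

\begin{lemma}\label{lem:isolate}
Let $T$ be a block tensor of type $(n,b)$ with at most $N$ nonzero blocks, where $1\leq N\leq n^3$. If there is a $(p,M,\mu)$-scheme with $p\geq2N^{1/3}$, then
\[
R(T)=O\Big(b^2\big(nN^{1/3}+(M+\mu n^2)\log(2n)\big)\Big).
\]
\end{lemma}

\begin{proof}
Start with the set of positions in $[n]^3$ of the nonzero blocks. While some line contains more than $p/24$ of the remaining positions, remove these positions. This happens at most $24N/p$ times. By \eqref{eq:trivial}, the sum of the blocks removed in one step has rank at most $b^2$.

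Next do the same for planes that contain more than $p^2/24$ of the remaining positions. There are at most $24N/p^2$ such steps, each of cost at most $nb^2$. The total cost so far is $O(b^2(N^{2/3}+nN^{1/3}))$, which is $O(b^2nN^{1/3})$.

Let $\Psi$ be any nonempty subset of the remaining positions. We claim that there is $\Psi'\subseteq\Psi$ with
\begin{equation}\label{eq:round}
|\Psi'|\geq|\Psi|/4\qquad\text{and}\qquad R\Big(\sum_{g\in\Psi'}T_g\Big)\leq b^2(M+9\mu n^2).
\end{equation}
Applying the claim $O(\log(2n))$ times exhausts the remaining positions and proves the lemma.

Let $X$ and $E$ be the set and the relation of the scheme. Choose maps $f_1,f_2,f_3\colon[n]\to X$ with all $3n$ values independent and uniform. The \emph{label} of $g\in\Psi$ is $(f_1(g_1),f_2(g_2),f_3(g_3))$. Let $\Psi'$ be the set of those $g\in\Psi$ whose label is shared by no other element of $\Psi$.

Two positions that differ in exactly $j$ coordinates have the same label with probability $p^{-j}$. Fix $g\in\Psi$. The elements of $\Psi$ that differ from $g$ in one coordinate lie on three lines, so there are at most $p/8$ of them. Those that differ in two coordinates lie on three planes, so there are at most $p^2/8$. At most $N\leq p^3/8$ differ in all three. Hence $g\notin\Psi'$ with probability at most $3/8$. By Markov's inequality, $|\Psi'|<|\Psi|/4$ with probability at most $1/2$.

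Let $Z$ count the tuples $(a,a',i,j)$ with $a<a'$ and $(f_a(i),f_{a'}(j))\in E$. Its mean is at most $3\mu n^2$, so $Z>9\mu n^2$ with probability at most $1/3$. We can therefore fix maps for which $|\Psi'|\geq|\Psi|/4$ and $Z\leq9\mu n^2$.

Regroup the summands of $U_a$ according to their labels, putting
\[
U'_{a,x}=\bigoplus_{i:\,f_a(i)=x}U_{a,i}\qquad(x\in X).
\]
For these decompositions, each nonzero block of $\sum_{g\in\Psi'}T_g$ is a single $T_g$, and so has rank at most $b^2$. Lemma~\ref{lem:aggregation} bounds the rank of the sum by $Mb^2+Zb^2$. This proves \eqref{eq:round}.
\end{proof}

\subsection{The main theorem}\label{subsec:main}

We state the result for block tensors, as Section~\ref{sec:deg} requires. Ordinary tensors are the case $b=1$. For $0<\gamma\leq1$ put
\[
c(\gamma)=\tfrac12\,\eta(\gamma/3),
\]
so that $0<c(\gamma)<\gamma/6$.

\begin{theorem}\label{thm:sparse}
Let $T$ be a block tensor of type $(n,b)$ over any field.
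\begin{enumerate}[(i)]
\item If $0<\gamma\leq1$ and $T$ has at most $n^{3-\gamma}$ nonzero blocks, then $R(T)=O_\gamma\big(b^2n^{2-c(\gamma)}\big)$.
\item If $N\geq n^2$ and $T$ has at most $N$ nonzero blocks, then $R(T)=O\big(b^2N^{89/90}\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $N=n^{3-\gamma}$, $\delta=\gamma/3$ and $\eta=\eta(\delta)$. Take the scheme of Proposition~\ref{prop:translation} with the least admissible $p\geq2N^{1/3}=2n^{1-\delta}$. Then $p=O_\gamma(n^{1-\delta})$ and $p\geq n^{2/3}$. The three terms in Lemma~\ref{lem:isolate} satisfy
\[
nN^{1/3}=n^{2-\delta},\qquad M=O_\gamma\big(n^{(1-\delta)(2+\delta)}\big)=O_\gamma(n^{2-\delta}),\qquad\mu n^2\leq6n^{2-2\eta/3}.
\]
Since $c(\gamma)=\eta/2$ is smaller than both $\delta$ and $2\eta/3$, the logarithmic factor is absorbed.

(ii) If $N>n^3$, the claim follows from \eqref{eq:trivial}. Otherwise take the scheme of Proposition~\ref{prop:rotation} with the least admissible $p\geq2N^{1/3}$, so that $p=O(N^{1/3})$. Using $n^2\leq N$ we get
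\[
nN^{1/3}\leq N^{5/6},\qquad M=O\big(N^{1-0.034/3}\big),\qquad\mu n^2\leq N^{1-0.04/3}.
\]
Since $0.034/3>1/90$, Lemma~\ref{lem:isolate} gives the claim.
\end{proof}

\subsection{Consequences}\label{subsec:consequences}

A tensor is \emph{free} if, in suitable bases, any two positions in its support differ in at least two coordinates. Tight tensors and oblique tensors are free \cite{CGLVW}. The \emph{generalized convolution} defined by a map $f\colon[n]^2\to[n]$ is the tensor $\sum_{i,j}e_i\otimes e_j\otimes e_{f(i,j)}$. All these tensors have at most $n^2$ nonzero entries, so Theorem~\ref{thm:sparse}(ii) applies with exponent $89/45<1.98$.

\begin{corollary}
Every free tensor of format $n\times n\times n$, and every generalized convolution on $[n]$, has rank $O(n^{1.98})$.
\end{corollary}

The next consequence says that nearly quadratic tensor rank forces matrix rigidity.

\begin{corollary}
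Let $0<\gamma\leq1$ and $T=\sum_{i=1}^ne_i\otimes M_i\in\bbF^n\otimes\bbF^n\otimes\bbF^n$. Suppose that each $M_i$ is the sum of a matrix of rank at most $n^{1-\gamma}$ and a matrix with at most $n^{2-\gamma}$ nonzero entries. Then $R(T)=O_\gamma(n^{2-c(\gamma)})$.
\end{corollary}

\begin{proof}
The matrices of low rank contribute at most $n^{2-\gamma}$. The sparse matrices form a tensor with at most $n^{3-\gamma}$ nonzero entries, to which Theorem~\ref{thm:sparse}(i) applies.
\end{proof}

For tensors of order $k$, the trivial bound $n^{k-1}$ improves in the same way.

\begin{corollary}
Let $k\geq3$ and $0<\gamma\leq1$. A tensor in $(\bbF^n)^{\otimes k}$ with at most $n^{k-\gamma}$ nonzero entries has rank $O_\gamma(n^{k-1-c(\gamma/2)})$.
\end{corollary}

\begin{proof}
Fixing the last $k-3$ indices splits the tensor into $n^{k-3}$ tensors of order three. At most $n^{k-3-\gamma/2}$ of them have more than $n^{3-\gamma/2}$ nonzero entries. Use \eqref{eq:trivial} for these and Theorem~\ref{thm:sparse}(i) for the others.
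\end{proof}

\begin{remark}
Over $\bbF_2$ the theorem has a reading in terms of quantum circuits. A product of CCZ gates on $n$ qubits acts as $|x\rangle\mapsto(-1)^{T(x,x,x)}|x\rangle$, where $T$ has at most one nonzero entry per gate. A term of a rank decomposition of $T$ is a product of three parities. Its phase is applied by one CCZ gate, using CNOT gates and three ancilla qubits. Thus any product of $n^{3-\gamma}$ CCZ gates can be implemented with $O_\gamma(n^{2-c(\gamma)})$ CCZ gates together with CNOT gates.
\end{remark}

\section{Turning degenerations into restrictions}\label{sec:deg}

We now return to degenerations. Section~\ref{subsec:toric} treats toric degenerations, and Section~\ref{subsec:curves} treats general curves whose error terms have few monomials.

\subsection{Toric degenerations}\label{subsec:toric}

The weight-zero part of a tensor splits into two pieces. Weights of high multiplicity are few, so the piece that involves only such weights is a sum of few restrictions. The other piece is sparse as a block tensor.

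\begin{proposition}\label{prop:weight}
There is an absolute constant $C\geq1$ with the following property. Let $T\in\bbF^n\otimes\bbF^n\otimes\bbF^n$, and let $S$ be its weight-zero part for any choice of weights. Then
\[
\frac{R(S)}{n^2}\leq C\left(\frac{R(T)}{n^2}\right)^{1/91}.
\]
\end{proposition}

\begin{proof}
We may assume that $r=R(T)\geq1$. Put $P=\lfloor(n^2/r)^{45/91}\rfloor$. Since $r\leq n^2$, we have $1\leq P\leq n$.

In each factor, a \emph{class} is the set of all indices of a given weight. Call a class and its indices \emph{heavy} if the class has more than $n/P$ elements, and \emph{light} otherwise. Write
\[
S=S^{(0)}+S^{(1)}+S^{(2)}+S^{(3)}.
\]
Here $S^{(0)}$ consists of the entries whose three indices are heavy. For $a=1,2,3$, the tensor $S^{(a)}$ consists of the entries whose first light index is in factor $a$.

Each factor has fewer than $P$ heavy classes. In a triple of classes of total weight zero, the first two determine the third. So $S^{(0)}$ is a sum of at most $P^2$ subtensors of $T$, and $R(S^{(0)})\leq P^2r$.

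Consider $S^{(1)}$. Go through the light classes of the first factor in increasing order of weight and collect them into groups, closing a group as soon as it has at least $n/P$ indices. This gives at most $P$ groups, each with at most $2n/P$ indices. An index in a later group has strictly larger weight than an index in an earlier group.

In the second and third factors, sort all indices by weight and cut the list into $P$ consecutive groups of size at most $\lceil n/P\rceil\leq2n/P$. Here weights do not decrease from one group to the next. With these groups, $S^{(1)}$ is a block tensor of type $(P,\lfloor2n/P\rfloor)$.

For $s\geq1$, every position in the block $(I+s,J+s,K+s)$ has strictly larger weight than every position in the block $(I,J,K)$. Hence each diagonal of $[P]^3$ in the direction $(1,1,1)$ contains at most one nonzero block of $S^{(1)}$. There are at most $3P^2$ such diagonals. By Theorem~\ref{thm:sparse}(ii),
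\[
R(S^{(1)})=O\big((n/P)^2\,P^{89/45}\big)=O\big(n^2P^{-1/45}\big).
\]
The same argument, with the factors exchanged, applies to $S^{(2)}$ and $S^{(3)}$. Thus
\[
R(S)\leq P^2r+O\big(n^2P^{-1/45}\big).
\]
By the choice of $P$, both terms are $O\big(n^2(r/n^2)^{1/91}\big)$.
\end{proof}

\begin{theorem}\label{thm:toric}
Let $T$ be a tensor of order three and rank $r\geq1$, of any format and over any field. Every toric degeneration $S$ of $T$ satisfies
\[
R(S)=O\big(r^{2-1/91}\big).
\]
More generally, suppose that $S$ is obtained from $T$ by a sequence of restrictions and toric degenerations, of which $t$ are toric degenerations. Then $R(S)=O\big(r^{2-91^{-t}}\big)$, with an implied constant independent of $t$.
\end{theorem}

\begin{proof}
Neither operation increases flattening ranks, so every tensor in the sequence has flattening ranks at most $r$.

Consider one toric degeneration in the sequence, from $T'$ to $S'$, in the bases that define it. In factor $a$, choose a set $I_a$ of at most $r$ indices whose slices span all the slices of $S'$ in that direction. Let $\Pi_a$ be the coordinate projection onto $I_a$. There is a linear map $L_a$ such that applying $L_a\Pi_a$ to factor $a$ fixes $S'$. Hence
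\[
S'=(L_1\otimes L_2\otimes L_3)(\Pi_1\otimes\Pi_2\otimes\Pi_3)S'.
\]
The tensor $(\Pi_1\otimes\Pi_2\otimes\Pi_3)S'$ is the weight-zero part of $(\Pi_1\otimes\Pi_2\otimes\Pi_3)T'$. Pad both with zeros to format $r\times r\times r$. Proposition~\ref{prop:weight} then gives
\[
R(S')/r^2\leq C\,\big(R(T')/r^2\big)^{1/91}.
\]
Restrictions do not increase rank, and $R(T)/r^2=1/r$. After $t$ toric degenerations we therefore have
\[
R(S)/r^2\leq C^{1+91^{-1}+91^{-2}+\cdots}\,r^{-91^{-t}}\leq C^2r^{-91^{-t}}.\qedhere
\]
\end{proof}

\subsection{Curves with few monomials}\label{subsec:curves}

Ordinary interpolation cancels every error term in \eqref{eq:deg}. By Theorem~\ref{thm:sparse}, it is enough to cancel most of the erroneous entries. In this subsection $\bbF=\bbC$.

\begin{proposition}\label{prop:curves}
Let $S\in\bbC^n\otimes\bbC^n\otimes\bbC^n$, and let $\langle r\rangle\trianglerighteq S$ be a degeneration as in \eqref{eq:deg}, with $r,e\geq1$. Suppose that $S_1,\dots,S_e$ together have at most $sn^3$ nonzero entries, where $s\geq1$. If $0<\gamma\leq1$ and
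\[
r\,s\log_2(2e)\leq n^{2-\gamma},
\]
then $R(S)=O_\gamma(n^{2-c(\gamma/3)})$.
\end{proposition}

\begin{proof}
We may assume that $n$ is large in terms of $\gamma$. Put $Y=s\log_2(2e)\,n^{\gamma/2}$, so that $2\leq Y\leq n^2$. By Chebyshev's estimate, there are $\Omega(Y/\log n)$ primes up to $Y$. Each $i\in[e]$ has at most $\log_2e$ prime divisors. Averaging over the primes, we find a prime $\ell\leq Y$ for which
\[
D=\sum_{i\in[e],\ \ell\mid i}S_i
\]
has $O(n^{3-\gamma/2}\log n)$ nonzero entries. For large $n$ this is at most $n^{3-\gamma/3}$, so $R(D)=O_\gamma(n^{2-c(\gamma/3)})$ by Theorem~\ref{thm:sparse}(i).

For each nonzero $\eps\in\bbC$, the tensor $S+\sum_i\eps^iS_i$ has rank at most $r$. Its average over the $\ell$-th roots of unity is $S+D$. Hence $R(S+D)\leq\ell r\leq n^{2-\gamma/2}$, and the claim follows from $R(S)\leq R(S+D)+R(D)$.
\end{proof}

\end{document}
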